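\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Braided Hopf algebras of prime dimension]{Braided Hopf algebras of prime dimension are trivial or quantum lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a semisimple Hopf algebra over an algebraically closed field $\k$ of characteristic zero. We show that a Yetter--Drinfeld Hopf algebra of prime dimension $p$ over $K$ is either the group algebra $\k C_p$, braided by the flip, or a quantum line $\k[x]/(x^p)$. More generally, a Hopf algebra containing $K$ with index $p$ is either generated by $K$ and one skew-primitive element, or it is semisimple and its quotient coalgebra by $K$ comes from a transitive permutation group of degree $p$.
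\end{abstract}

\maketitle

\section{Introduction}

Kaplansky's eighth conjecture predicts that a Hopf algebra of prime dimension is commutative and cocommutative. Zhu~\cite{Zhu94} proved it in characteristic zero, and Guo, Li and Lu~\cite{GLL26} recently completed the proof in every characteristic. An extension to finite tensor categories appears in~\cite{TC26}. Over an algebraically closed field $\k$ of characteristic zero, the Hopf algebras whose dimension is a product of two primes are also known: see~\cite{AS98,Mas96,Ng02} for dimension $p^2$, \cite{Ng05} for dimension $2p$, and the theorems of Etingof and Gelaki~\cite{EG98} and of Zhen, Liu and Yu~\cite{ZLY26} for dimension $pq$.

Our subject is the braided form of Kaplansky's problem. By Radford's theorem~\cite{Rad85}, a Hopf algebra with a projection onto a Hopf subalgebra $K$ is a biproduct $R\#K$, where $R$ is a Hopf algebra in the category $\YD{K}$ of Yetter--Drinfeld modules. In classification problems $K$ is typically semisimple, and the first case to understand is that in which $\dim R$ is a prime $p$. Two kinds of examples are familiar: the group algebra $\k C_p$, and the quantum lines $\k[x]/(x^p)$, which give rise to the Taft algebras. The problem is whether there are any others. Its study goes back to Andruskiewitsch and Schneider~\cite{AS98}.

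For $K=\k$ the answer is Zhu's theorem. When $K$ is the group algebra of a group of prime order, it follows from the classifications just quoted, applied to $R\#K$. Andruskiewitsch and Schneider~\cite{AS98b} and Gra\~na~\cite{Gra00} treated connected $R$ over finite groups. Sommerh\"auser~\cite{Som02,Som16} studied semisimple $R$ over finite abelian groups, assuming that $R$ is commutative or cocommutative. For inclusions without a projection, Kobayashi and Masuoka~\cite{KM97} showed that a Hopf subalgebra of a semisimple Hopf algebra $H$ is normal if its index is the least prime dividing $\dim H$. As far as we know, the problem has remained open even when $K$ is the group algebra of an arbitrary finite group.

We show that there are no other examples, for every semisimple $K$ and every prime $p$ (Theorem~\ref{thm:braided}). This is deduced from a description of all Hopf algebras that contain a semisimple Hopf subalgebra of prime index, with or without a projection (Theorem~\ref{thm:index}). The central device is due to Zhen, Liu and Yu~\cite{ZLY26}: traces of multiplication by characters are divisible by the dimension, and Newton's identities turn this into a congruence that is too strong for a small nonnegative matrix. They apply it to a group of group-like elements of prime order. To reach an arbitrary semisimple $K$, we establish an integrality property of double cosets (Lemma~\ref{lem:product}). Separate arguments then determine the structure in the two cases that the congruence leaves open.

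Section~\ref{sec:prelim} collects the tools and constructs the double coset algebra, and Section~\ref{subsec:idea} explains how they fit together. The proofs occupy Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The field $\k$ is algebraically closed of characteristic zero. Hopf algebras, modules and comodules are finite-dimensional unless we say otherwise, and comodules are left comodules. We write $\Delta(h)=h_1\otimes h_2$ and $\delta(v)=v_{-1}\otimes v_0$. The coradical filtration of $H$ is $H_0\subseteq H_1\subseteq\cdots$, and $H^+=\ker\varepsilon$. General references are~\cite{Mon93,EGNO15}.

Two theorems will be used often. By Larson and Radford~\cite{LR88a,LR88b}, a Hopf algebra is semisimple if and only if it is cosemisimple, and then $S^2=\id$. By Nichols and Zoeller~\cite{NZ89}, if $K\subseteq H$ is a Hopf subalgebra, then an $H$-comodule with an $H$-colinear action of $K$ is a free $K$-module; the action and the coaction may each be on either side. In particular, $\dim K$ divides $\dim H$, and the quotient is the \emph{index} of $K$.

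\subsection{Characters and traces}\label{subsec:characters}
Let $V$ be an $H$-comodule with basis $(x_i)$, and write $\delta(x_i)=\sum_j t_{ij}\otimes x_j$. The $t_{ij}$ span the \emph{coefficient coalgebra} of $V$, and $\chi_V=\sum_i t_{ii}\in H$ is the \emph{character} of $V$. Characters are cocommutative and additive on exact sequences, and
\[
  \chi_{V\otimes W}=\chi_V\chi_W,\qquad \varepsilon(\chi_V)=\dim V.
\]
The characters of the simple comodules are linearly independent. We denote their $\Z$-span by $A_\Z$ and their $\k$-span by $A$; both are subrings of $H$. A subcoalgebra $D$ is a comodule via $\Delta$, so $\chi_D$ is defined. If $H$ is semisimple, then $\chi_H/\dim H$ is the integral of $H$ with counit $1$ (see~\cite[Proposition~1]{LR88a}).

For $h\in H$, let $\rho_h$ be right multiplication by $h$. The next two lemmas contain the idea that we take from~\cite{ZLY26}. We repeat their short proofs in the form needed here.

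\begin{lemma}[{cf.~\cite[Lemma~2.1]{ZLY26}}]\label{lem:trace}
Let $n=\dim H$ and let $V$ be a comodule. Then $\Tr_H(\rho_{\chi_V})\in n\Z$. If $H$ is semisimple, this trace is $n$ times the multiplicity of the trivial comodule in $V$.
\end{lemma}

\begin{proof}
Define $z\in H^*$ by $z(h)=\Tr_H(\rho_h)/n$. The right $H$-module $H\otimes H$ is free of rank $n$, so $z^2=z$ (see also~\cite[Section~3]{KMS22}). Hence $z(\chi_V)$ is the trace of the idempotent operator $v\mapsto z(v_{-1})v_0$ on $V$. If $H$ is semisimple, then $z$ is the normalized integral of $H^*$, and this operator projects onto the coinvariants.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemmas~3.4 and~3.5]{ZLY26}}]\label{lem:newton}
Let $T$ be an operator on a space of prime dimension $p$. Suppose that $\Tr(T^j)\in p\Z$ for all $j\geq1$ and that $T$ has an eigenvalue $N\in\Z$. Then the characteristic polynomial $F$ of $T$ lies in $\Q[t]$. If $P\in\Z[t]$ is a monic divisor of $F$ of degree $s$, the sum of the roots of $P$ is congruent to $sN$ modulo $p$.
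\end{lemma}

\begin{proof}
Write $F=t^p+c_1t^{p-1}+\dots+c_p$ and $c_0=1$. Newton's identities $jc_j=-\sum_{i=1}^jc_{j-i}\Tr(T^i)$ show by induction that $c_j\in p\Z_{(p)}$ for $0<j<p$. The equation $F(N)=0$ then gives $c_p\in-N^p+p\Z_{(p)}$. Thus $F\in\Z_{(p)}[t]$ and $F\equiv(t-N)^p$ modulo $p$. Since $P$ is monic, $F/P\in\Z_{(p)}[t]$. Therefore $P\equiv(t-N)^s$ modulo $p$, and we compare the coefficients of $t^{s-1}$.
\end{proof}

\subsection{Braided Hopf algebras and inclusions of prime index}\label{subsec:setting}
The category $\YD{K}$ has the braiding $c(v\otimes w)=v_{-1}\cdot w\otimes v_0$, and it is a fusion category when $K$ is semisimple. Let $R$ be a Hopf algebra in $\YD{K}$. It is called \emph{trivial} if $c$ is the flip on $R\otimes R$, in which case $R$ is an ordinary Hopf algebra. It is a \emph{quantum line} of dimension $p$ if $R=\k[x]/(x^p)$, where $x$ is primitive, $\k x$ is a Yetter--Drinfeld submodule, and $c(x\otimes x)=\zeta\,x\otimes x$ for a primitive $p$th root of unity $\zeta$.

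The biproduct $H=R\#K$ contains $K$ with index $\dim R$ and has a Hopf algebra projection $\pi\colon H\to K$. By~\cite{Rad85}, $R=\{h\in H\mid h_1\otimes\pi(h_2)=h\otimes1\}$, and for $a\in K$ and $y\in R$ we have
\begin{equation}\label{eq:biproduct}
  a\cdot y=a_1yS(a_2),\qquad y_{-1}\otimes y_0=\pi(y_1)\otimes y_2,\qquad
  \Delta(y)=y^{(1)}(y^{(2)})_{-1}\otimes(y^{(2)})_0,
\end{equation}
where $y^{(1)}\otimes y^{(2)}$ is the coproduct of $R$.

From now on, $H$ is any Hopf algebra with a semisimple Hopf subalgebra $K$ of prime index $p$. No projection is assumed. Put
\[
  m=\dim K,\qquad e=\chi_K/m.
\]
Thus $e$ is idempotent, $S(e)=e$, and $ae=ea=\varepsilon(a)e$ for $a\in K$. Every subbialgebra of $H$ is a Hopf subalgebra, so the Nichols--Zoeller theorem shows that
\begin{equation}\label{eq:maximal}
  \text{$K$ and $H$ are the only subbialgebras of $H$ containing $K$.}
\end{equation}

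\subsection{Double cosets}\label{subsec:cosets}
By a \emph{Hopf module} we mean an $H$-comodule $M$ with a right $K$-action such that $\delta(ya)=y_{-1}a_1\otimes y_0a_2$. Let $D$ be a subcoalgebra with $KDK=D$. Then $D$ is a Hopf module. If $M$ is a Hopf module, so is $M\otimes_KD$, with the diagonal coaction and the action of $K$ on $D$.

\begin{lemma}\label{lem:product}
For such $M$ and $D$ we have $\chi_M\chi_D=m\,\chi_{M\otimes_KD}$.
\end{lemma}

\begin{proof}
Give the comodule $W=M\otimes D$ a left $K$-action and a right $H$-coaction by
\[
  a\triangleright(y\otimes x)=yS(a_1)\otimes a_2x,\qquad
  y\otimes x\longmapsto(y\otimes x_1)\otimes x_2.
\]
The action is colinear for this right coaction. The right coaction clearly commutes with the diagonal left coaction $\delta$. So does the action, because
\[
  \delta\bigl(a\triangleright(y\otimes x)\bigr)
  =y_{-1}S(a_2)a_3x_1\otimes\bigl(y_0S(a_1)\otimes a_4x_2\bigr)
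  =y_{-1}x_1\otimes a\triangleright(y_0\otimes x_2).
\]
For an idempotent $f\in H^*$, let $W_f$ be the image of the projection $w\mapsto f(w_{-1})w_0$. It inherits the action and the right coaction, so it is a free $K$-module by the Nichols--Zoeller theorem.

Next, $W/(K^+\triangleright W)=M\otimes_KD$. Indeed, $K^+\triangleright W$ maps to zero in $M\otimes_KD$, and conversely
\[
  y\otimes ax-ya\otimes x=\bigl(a_2-\varepsilon(a_2)\bigr)\triangleright(ya_1\otimes x).
\]
Hence $(M\otimes_KD)_f=W_f/(K^+\triangleright W_f)$ has dimension $\dim W_f/m$. For primitive $f$ these dimensions are the composition multiplicities, and the formula follows.
\end{proof}

Taking one of the two factors in Lemma~\ref{lem:product} to be $K$, we obtain
\begin{equation}\label{eq:invariant}
  e\chi_D=\chi_D=\chi_De.
\end{equation}
The next lemma is related to Linchenko's theorem~\cite{Lin03} on the stability of the Jacobson radical. Here it follows directly from~\eqref{eq:invariant}.

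\begin{lemma}\label{lem:coradical}
We have $KH_0K=H_0$.
\end{lemma}

\begin{proof}
Put $\chi=\chi_H$. Every simple character occurs in $\chi$ with a positive coefficient, so $H_0=\{\chi_1f(\chi_2)\mid f\in H^*\}$. By~\eqref{eq:invariant}, $a\chi=\chi a=\varepsilon(a)\chi$ for $a\in K$. Applying $\Delta$ and using $S^2(a)=a$ gives
\begin{equation}\label{eq:move}
  a\chi_1\otimes\chi_2=\chi_1\otimes S(a)\chi_2,\qquad
  \chi_1a\otimes\chi_2=\chi_1\otimes\chi_2S(a).
\end{equation}
Thus $aH_0$ and $H_0a$ are contained in $H_0$.
\end{proof}

By Lemma~\ref{lem:coradical}, the comodule $K\otimes X\otimes K$ is semisimple for every simple comodule $X$. For simple $X$ and $X'$, write $X'\sim X$ if $X'$ occurs in $K\otimes X\otimes K$. This relation is reflexive and transitive. It is symmetric by the duality adjunctions, since duals of $K$-comodules are $K$-comodules. For semisimple $H$, these are the double cosets of Burciu~\cite{Bur09}.

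Let $O_0,\dots,O_r$ be the equivalence classes, with $O_0$ the set of simple $K$-comodules. Let $D_i$ be the sum of the coefficient coalgebras of the members of $O_i$. Then
\[
  H_0=D_0\oplus\dots\oplus D_r,\qquad D_0=K,\qquad KD_iK=D_i.
\]
In particular, $r=0$ if and only if $H_0=K$. By the Nichols--Zoeller theorem, $N_i=\dim D_i/m$ is an integer.

\subsection{The double coset algebra and the operator \texorpdfstring{$T$}{T}}\label{subsec:operator}
Put
\[
  B=eAe,\qquad E=He,\qquad v_i=\chi_{D_i}.
\]
Then $B$ is an algebra with unit $e$, and $B\subseteq E$. Since $H$ is a free right $K$-module of rank $p$ and $Ke=\k e$, we have $\dim E=p$.

\begin{lemma}\label{lem:basis}
The elements $v_0,\dots,v_r$ form a basis of $B$.
\end{lemma}

\begin{proof}
For $X\in O_i$, the element $e\chi_Xe=m^{-2}\chi_{K\otimes X\otimes K}$ is a combination of all the characters from $O_i$ with positive coefficients. On the span of these characters, the idempotent operator $h\mapsto ehe$ therefore has a positive matrix. By Perron's theorem it has rank one, and by~\eqref{eq:invariant} its image contains $v_i$.
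\end{proof}

Suppose that $r\geq1$. Number the classes so that $N_1\leq N_i$ for all $i\geq1$, and put
\[
  D=D_1,\qquad N=N_1,\qquad b=\chi_D/m\in B,\qquad T=\rho_b|_E.
\]
The operator $T$ preserves $B$. Define $M_{ij}$ by $v_jb=\sum_iM_{ij}v_i$. These numbers are nonnegative rationals. Applying $\varepsilon$ gives
\begin{equation}\label{eq:eigenvector}
  \sum_{i=0}^rN_iM_{ij}=NN_j\qquad(0\leq j\leq r).
\end{equation}

\subsection{Idea of the proof}\label{subsec:idea}
Consider first a finite group $G$ with a subgroup $L$ of index $p$, and take $H=\k G$ and $K=\k L$. Then $E$ is the permutation module $\k[G/L]$, the $N_i$ are the subdegrees, and $T$ is the adjacency operator of a nontrivial orbital graph of least valency $N$. Modulo $p$ the only eigenvalue of $T$ is $N$. Hanaki and Uno~\cite{HU06} used this fact for association schemes of prime order to prove that the nontrivial characters are Galois conjugate. One finds that $p=1+rN$.

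For a general pair $K\subseteq H$ with $r\geq1$, Lemma~\ref{lem:product} makes $b$ integral in spite of the denominator $m$. The method of~\cite{ZLY26} then yields $p\leq(1+r)N$. If $H$ is not semisimple, counting injective hulls yields the opposite strict inequality. So either $r=0$ or $H$ is semisimple. In the first case we show that a certain Hilbert polynomial is a product of cyclotomic polynomials, which forces it to be $1+t+\dots+t^{p-1}$. In the second case we prove the analogue of the Hanaki--Uno theorem and apply Lemma~\ref{lem:trace} once more. This shows that the natural braiding of $E$ is symmetric.

\section{Proof of the main theorem}\label{sec:proof}
The notation of Sections~\ref{subsec:setting}--\ref{subsec:operator} remains in force. In Sections~\ref{subsec:lower} and~\ref{subsec:upper} we assume that $r\geq1$.

\subsection{\texorpdfstring{{\boldmath$p>(1+r)N$}}{p > (1+r)N} in the nonsemisimple case}\label{subsec:lower}
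Since $H^*$ is a Frobenius algebra, injective and projective comodules coincide. Moreover, the injective hull $I(X)$ of a simple comodule $X$ has a simple top of the same dimension as $X$. Thus $\dim I(X)\geq2\dim X$ unless $X$ is injective.

\begin{lemma}\label{lem:lower}
If $H$ is not semisimple, then $p>(1+r)N$.
\end{lemma}

\begin{proof}
The comodules whose composition factors lie in $O_0$ are closed under tensor products, so their coefficients span a subbialgebra containing $K$. It is not $H$, because $r\geq1$. By~\eqref{eq:maximal} it is $K$, and all these comodules are semisimple.

As $H$ is not cosemisimple, the trivial comodule is not injective. Choose a nonsplit extension $0\to\k\to V\to X\to0$ with $X$ simple. By the previous paragraph, $X\in O_j$ for some $j\geq1$. The comodule $X$ is not projective, hence not injective. No $X'\in O_j$ is injective either, since $X$ is a direct summand of $K\otimes X'\otimes K$ and tensoring preserves injectivity. Summing over the simple comodules $Y$, we get
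\[
  mp=\sum_Y\dim Y\dim I(Y)\geq\sum_{i=0}^r\dim D_i+\dim D_j\geq m(1+rN+N).\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{{\boldmath$p\leq(1+r)N$}}{p <= (1+r)N}}\label{subsec:upper}
Let $F$ and $F_B$ be the characteristic polynomials of $T$ on $E$ and on $B$. Then $F_B$ divides $F$, and $F_B(N)=0$ by~\eqref{eq:eigenvector}.

\begin{lemma}\label{lem:integral}
We have $F_B\in\Z[t]$, and $\Tr_E(T^j)\in p\Z$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq A_\Z$ be the group generated by the characters of Hopf modules. Lemma~\ref{lem:product} says that $\chi_Mb=\chi_{M\otimes_KD}$, so $\Gamma b\subseteq\Gamma$. The lattice $\Gamma\cap B$ is therefore stable under $T$. It contains every $v_i$, so it spans $B$. This proves the first assertion.

By induction, $mb^j=\chi_Kb^j$ is the character of a Hopf module. Lemma~\ref{lem:trace} gives $m\Tr_H(\rho_{b^j})\in mp\Z$. Finally, $H=E\oplus H(1-e)$ and $\rho_{b^j}$ vanishes on the second summand, so $\Tr_H(\rho_{b^j})=\Tr_E(T^j)$.
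\end{proof}

Thus Lemma~\ref{lem:newton} applies to $T$ and to every monic divisor of $F_B$ in $\Z[t]$.

\begin{lemma}\label{lem:upper}
We have $0\leq\Tr_B(T)\leq rN$ and $p\leq(1+r)N$.
\end{lemma}

\begin{proof}
Since $v_0b=v_1$, we have $M_{00}=0$. By~\eqref{eq:eigenvector}, $0\leq M_{jj}\leq N$ for every $j$. This gives the bounds on the trace. By Lemma~\ref{lem:newton}, the positive integer $(1+r)N-\Tr_B(T)$ is divisible by $p$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that either $H_0=K$ or $H$ is semisimple. We treat the two cases in turn.

\subsection{The case \texorpdfstring{{\boldmath$H_0=K$}}{H0 = K}}\label{subsec:coradical}
Here the coradical filtration is a Hopf algebra filtration, and $\gr H=Q\#K$ for a graded Hopf algebra $Q=\bigoplus_{i=0}^dQ(i)$ in $\YD{K}$ (see~\cite{AS98b}). We have $\dim Q=p$, $Q(0)=\k$ and $V:=Q(1)\neq0$, and we take $d$ with $Q(d)\neq0$.

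Any nonzero Yetter--Drinfeld submodule of $V$ generates, together with $K$, a subbialgebra of $\gr H$. By~\eqref{eq:maximal} for $\gr H$, it follows that $V$ is simple and generates $Q$. In particular, the polynomial
\[
  h(t)=\sum_{i=0}^d\dim Q(i)\,t^i
\]
has $d+1$ positive coefficients.

\begin{lemma}\label{lem:roots}
Every root of $h$ is a root of unity.
\end{lemma}

\begin{proof}
We work in $\gr H$. For $s\in\k^\times$, let $\sigma_s$ be the Hopf algebra automorphism that acts as $s^i$ in degree $i$. Then $\Tr(\sigma_s)=m\,h(s)$. The automorphism $S^2$ is graded and fixes $K$ pointwise, so it acts on the simple object $V$ by a scalar $\eta$. Hence $S^2=\sigma_\eta$, and $\eta$ is a root of unity because $S$ has finite order.

Let $s\in\k^\times$ have infinite order, and put $u=(s\eta)^{-1}$. We must show that $\Tr(\sigma_s)\neq0$. Let $\gr H$ act on itself by
\[
  a\rightharpoonup y=a_1\,y\,\sigma_u(Sa_2).
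\]
For $x\in V$ we have $\Delta(x)=x\otimes1+x_{-1}\otimes x_0$ and $S(x)=-S(x_{-1})x_0$. So for $y\in Q(j-1)$,
\[
  x\rightharpoonup y=xy-u\,(x_{-1}\cdot y)\,x_0 .
\]
This map $V\otimes Q(j-1)\to Q(j)$ is induced by the operator $\id-u\gamma_j$ on $V^{\otimes j}$, where $\gamma_j=c_{V,V^{\otimes(j-1)}}$. Now $\gamma_j^{\,j}$ is the full twist $\theta_{V^{\otimes j}}\circ(\theta_V^{-1})^{\otimes j}$, where $\theta$ is the ribbon twist of $\YD{K}$ given by the Drinfeld element. Since $K$ is semisimple, $\theta$ has finite order~\cite{EG99}. Hence $\gamma_j$ has finite order and $\id-u\gamma_j$ is invertible. By induction on $j$,
\begin{equation}\label{eq:cyclic}
  Q(j)\rightharpoonup1=Q(j).
\end{equation}

The space $Q(d)e$ consists of right integrals, so $Q(d)=\k w$ is one-dimensional and $\Lambda=we$ is a nonzero right integral. By~\eqref{eq:cyclic}, $\Lambda\rightharpoonup1=w\rightharpoonup1=\kappa w$ with $\kappa\neq0$. Let $\lambda$ be the right integral of $(\gr H)^*$ with $\lambda(\Lambda)=1$. It is homogeneous, so it vanishes in degrees below $d$. The component of $\Delta(wa)$ of bidegree $(d,0)$ is $wa_1\otimes a_2$ for $a\in K$. Hence $a\mapsto\lambda(wa)$ is a nonzero right integral of $K^*$. As $K$ is cosemisimple, $\lambda(w)\neq0$.

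Radford's trace formula~\cite{Rad94}, applied to the opposite Hopf algebra, reads $\Tr(f)=\lambda\bigl(f(\Lambda_1)S^{-1}(\Lambda_2)\bigr)$ for every linear operator $f$. Since $\sigma_s^{-1}=\sigma_uS^2$, we obtain
\[
  \Tr(\sigma_s)=\lambda\Bigl(\sigma_s\bigl(\Lambda_1\,\sigma_u(S\Lambda_2)\bigr)\Bigr)
  =\kappa\,s^d\lambda(w)\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:line}
The braided Hopf algebra $Q$ is a quantum line.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:roots}, the monic polynomial $h\in\Z[t]$ is a product of cyclotomic polynomials. Since $h(1)=p$, one of them is $\Phi_{p^i}$ with $i\geq1$, and so $d\geq p-1$. The $d+1$ coefficients of $h$ are positive and have sum $p$, so all of them equal $1$. Therefore $V=\k\bar x$ and $Q=\k[\bar x]/(\bar x^p)$.

Write $c(\bar x\otimes\bar x)=\zeta\,\bar x\otimes\bar x$. The coefficient of $\bar x\otimes\bar x^{p-1}$ in the coproduct of $\bar x^p=0$ is $1+\zeta+\dots+\zeta^{p-1}$. Hence $\zeta$ is a primitive $p$th root of unity.
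\end{proof}

Write $\delta(\bar x)=g\otimes\bar x$ and $a\cdot\bar x=\alpha(a)\bar x$, where $g\in K$ is group-like and $\alpha\colon K\to\k$ is an algebra map. Then $\alpha(g)=\zeta$. We now lift $\bar x$ to $H$, as is done for group algebras in~\cite{AS98b,KR06}.

\begin{lemma}\label{lem:lift}
There are $x\in H$ and $\mu\in\k$ such that $H=\bigoplus_{i=0}^{p-1}x^iK$ and
\begin{equation}\label{eq:relations}
  \Delta(x)=x\otimes1+g\otimes x,\qquad a_1xS(a_2)=\alpha(a)x\ \ (a\in K),\qquad x^p=\mu(1-g^p).
\end{equation}
\end{lemma}

\begin{proof}
Choose a coalgebra projection $\varpi\colon H\to H_0=K$ (see~\cite[Theorem~5.4.2]{Mon93}) and a lift $y\in H_1\cap\ker\varpi$ of $\bar x$. The element $\Delta(y)-y\otimes1-g\otimes y$ lies in $K\otimes K$ and is killed by $\varpi\otimes\varpi$, so it is zero.

With left multiplication and the coaction $a\mapsto a_1gS(a_3)\otimes a_2$, the space $K$ is an object of $\YD{K}$, and $a\mapsto a\cdot\bar x$ is an epimorphism onto $V$. It splits. So there is $u\in K$ with $\alpha(u)=1$, $au=\alpha(a)u$ for $a\in K$, and $u_1gS(u_3)\otimes u_2=g\otimes u$. Then $x=u_1yS(u_2)$ is a lift of $\bar x$ satisfying the second relation, and
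\[
  \Delta(x)=x\otimes1+u_1gS(u_4)\otimes u_2yS(u_3)=x\otimes1+g\otimes x.
\]
The decomposition of $H$ follows from that of $\gr H$.

Since $gx=\zeta xg$, the quantum binomial formula gives $\Delta(x^p)=x^p\otimes1+g^p\otimes x^p$. Thus $x^p\in H_1$, and its class in $H_1/K$ lies in $V$. Conjugation by $g$ fixes $x^p$ and acts on $V$ by $\zeta\neq1$, so $x^p\in K$. As $K$ is cosemisimple, this skew-primitive element is a multiple of $1-g^p$.
\end{proof}

\subsection{The semisimple case}\label{subsec:semisimple}
Now let $H$ be semisimple. Then $H_0=H$, so $r\geq1$ and $p=\sum_iN_i\geq1+rN$. The normalized integral $\Lambda=\chi_H/(mp)$ of $H$ lies in $B$. The next lemma is the analogue of the theorem of Hanaki and Uno~\cite{HU06}.

\begin{lemma}\label{lem:conjugate}
The algebra $B$ has a basis of orthogonal idempotents $f_0=\Lambda,f_1,\dots,f_r$, and $\dim Hf_j=(p-1)/r$ for all $j\geq1$.
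\end{lemma}

\begin{proof}
We first check that the nonnegative matrix $(M_{ij})$ is irreducible. We have $M_{ij}>0$ exactly when $D_i\subseteq D_jD$. Let $C$ be a nonzero sum of some of the $D_i$ with $CD\subseteq C$. By~\eqref{eq:maximal}, $K$ and $D$ generate $H$, so $C$ is a right ideal. It is also a subcoalgebra, so it contains $y_1S(y_2)=\varepsilon(y)1$ for every $y\in C$. Hence $C=H$.

By~\eqref{eq:eigenvector} and the Perron--Frobenius theorem, $N$ is a simple root of $F_B$, and every other complex root has real part less than $N$. Write $F_B=(t-N)P_1\cdots P_l$ with $P_i\in\Z[t]$ monic and irreducible. By Lemma~\ref{lem:newton}, the sum of the roots of $P_i$ is at most $N\deg P_i-p$. Hence
\[
  0\leq\Tr_B(T)\leq(1+r)N-lp.
\]
Since $(1+r)N\leq2rN<2p$, we get $l=1$.

Thus $T$ has $r+1$ distinct eigenvalues on $B$, and $B=\k[b]\cong\k^{r+1}$. Let $f_0,\dots,f_r$ be its primitive idempotents, where $f_0$ belongs to the eigenvalue $N$. Then $f_0=\Lambda$, because $\Lambda b=N\Lambda$. The eigenspaces of $T$ on $E$ are the $Hf_j$, and $Hf_0=\k\Lambda$. Since $F\in\Q[t]$ and $P_1$ is irreducible, the other $r$ eigenspaces have equal dimension.
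\end{proof}

The Hopf algebra $H$ is an object of $\YD{H}$ under left multiplication and the coaction $\delta_{\mathrm{ad}}(h)=h_1S(h_3)\otimes h_2$. If $f\in H$ is cocommutative, then $f_1S(f_3)\otimes f_2=f_3S(f_2)\otimes f_1=1\otimes f$ in Sweedler notation, because $S^2=\id$. Consequently
\begin{equation}\label{eq:adjoint}
  \delta_{\mathrm{ad}}(hf)=h_1S(h_3)\otimes h_2f\qquad(h\in H,\ f\in A).
\end{equation}
So $E$ and the $Hf_j$ are Yetter--Drinfeld submodules. Moreover, $h\mapsto he$ identifies $H/HK^+$ with $E$. This makes $E$ a coalgebra in $\YD{H}$, with $\Delta_E(he)=h_1e\otimes h_2e$.

\begin{lemma}\label{lem:coefficients}
We have $\delta_{\mathrm{ad}}(E)\subseteq K\otimes E$.
\end{lemma}

\begin{proof}
The comodule $Hf_0=\k\Lambda$ is trivial by~\eqref{eq:adjoint}. Let $X=Hf_j$ with $j\geq1$, regarded as a comodule via $\delta_{\mathrm{ad}}$. Put $d=\dim X=(p-1)/r$. Let $d'$ be the dimension of the largest subcomodule of $X$ with coefficients in $K$. The element $f_j$ is coinvariant, so $1\leq d'\leq d$. It suffices to show that $d$ divides $d'$.

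As $X$ is a Yetter--Drinfeld module, $W\otimes X\cong X\otimes W$ for every comodule $W$. Hence $\chi_X$ is central in $A$, and $a=\chi_Xe$ lies in $B$. We compute $\Tr_E(\rho_a)$ in two ways.

The comodule $K$ contains each simple $K$-comodule $U$ with multiplicity $\dim U$, so the trivial comodule has multiplicity $d'$ in $X\otimes K$. Lemma~\ref{lem:trace} gives
\[
  \Tr_E(\rho_a)=\Tr_H(\rho_a)=\frac1m\Tr_H(\rho_{\chi_{X\otimes K}})=pd'.
\]
On the other hand, $\rho_a$ acts on each $Hf_i$ by a scalar, which is $\varepsilon(a)=d$ for $i=0$. By Lemma~\ref{lem:conjugate},
\[
  \Tr_E(\rho_a)=d+d\,\bigl(\Tr_B(\rho_a)-d\bigr).
\]
On $B$ the operator $\rho_a$ is multiplication by $\chi_X$, which preserves the lattice $B\cap A_\Z$. So $\Tr_B(\rho_a)$ is an integer, and $d$ divides $pd'$. Since $d<p$, it divides $d'$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
The braiding $c$ of $E\otimes E$ satisfies $c^2=\id$ and $c\Delta_E=\Delta_E$.
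\end{lemma}

\begin{proof}
Let $v\in E$. By Lemma~\ref{lem:coefficients}, $c(v\otimes e)=v_{-1}e\otimes v_0=e\otimes v$. By~\eqref{eq:adjoint}, $c(e\otimes v)=v\otimes e$. The elements $v\otimes e$ generate $E\otimes E$ as an $H$-module, because $v\otimes he=h_2\cdot(S^{-1}(h_1)v\otimes e)$. As $c$ is $H$-linear, $c^2=\id$. Finally,
\[
  c(h_1e\otimes h_2e)=h_1S(h_3)h_4e\otimes h_2e=h_1e\otimes h_2e.\qedhere
\]
\end{proof}

We use Deligne's theorem in the following form (see~\cite[Section~9.9]{EGNO15}). Every symmetric fusion category is braided equivalent to a category $\Rep(G,u)$, where $G$ is a finite group, $u\in G$ is central with $u^2=1$, and representations are regarded as superspaces with parity operator $u$.

Let $W$ be a Yetter--Drinfeld module over a semisimple Hopf algebra with $c_{W,W}^2=\id$. The fusion subcategory generated by $W$ is symmetric, so the theorem applies to it. We write $\widetilde W$ for the image of $W$ in $\Rep(G,u)$. It is a faithful representation, since it generates the category. Also $\dim\widetilde W=\dim W$, since both numbers are the Frobenius--Perron dimension.

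\begin{lemma}\label{lem:permutation}
For $W=E$ we have $u=1$, and the coalgebra $\widetilde E$ has a basis of $p$ group-like elements that $G$ permutes faithfully and transitively.
\end{lemma}

\begin{proof}
Let $C\neq0$ be an $H$-stable subcoalgebra of $E$. It contains some $v$ with $\varepsilon(v)=1$, and hence it contains $\Lambda v=\Lambda$. By~\eqref{eq:move}, $\Delta_E(\Lambda)=\Lambda_1e\otimes\Lambda_2$. The elements $\Lambda_1f(\Lambda_2)$ with $f\in H^*$ exhaust $H$, so $C=E$.

Therefore $\widetilde E$ has no proper nonzero $G$-stable subcoalgebra. By Lemma~\ref{lem:symmetric} it is a cocommutative supercoalgebra, so it has an even group-like element. The $G$-orbit of this element spans a $G$-stable subcoalgebra, which must be $\widetilde E$. In particular, $\widetilde E$ is purely even, and $u=1$ by faithfulness.
\end{proof}

\subsection{The main theorem}\label{subsec:main}
The preceding results combine as follows.

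\begin{theorem}\label{thm:index}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero, and let $K$ be a semisimple Hopf subalgebra of prime index $p$. Then exactly one of the following holds.
\begin{enumerate}
\item $H$ is semisimple. There are a transitive subgroup $G\leq S_p$ and a fully faithful braided tensor functor $\Rep(G)\to\YD{H}$ that takes the coalgebra spanned by the $p$ points to $H/HK^+$.
\item $K$ is the coradical of $H$. There are a group-like $g\in K$, an algebra map $\alpha\colon K\to\k$ with $\alpha(g)$ of order $p$, a scalar $\mu$ and an element $x\in H$ such that $H=\bigoplus_{i=0}^{p-1}x^iK$ and the relations~\eqref{eq:relations} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
If $H$ is semisimple, Lemma~\ref{lem:permutation} gives (1). Otherwise, Lemmas~\ref{lem:lower} and~\ref{lem:upper} exclude $r\geq1$. So $H_0=K$, and Lemmas~\ref{lem:line} and~\ref{lem:lift} give (2).
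\end{proof}

Applied to biproducts, this gives the classification announced in the title.

\begin{theorem}\label{thm:braided}
Let $K$ be a semisimple Hopf algebra over an algebraically closed field $\k$ of characteristic zero, and let $R$ be a Hopf algebra in $\YD{K}$ of prime dimension $p$. Then either $R$ is trivial and isomorphic to $\k C_p$, or $R$ is a quantum line.
\end{theorem}

\begin{proof}
Let $H=R\#K$, with projection $\pi$.

Suppose first that $H$ is not semisimple, and take $x$ as in Theorem~\ref{thm:index}(2). The element $\pi(x)$ is skew-primitive in $K$, so it is a multiple of $1-g$ and commutes with $g$. But $g\pi(x)g^{-1}=\alpha(g)\pi(x)$, so $\pi(x)=0$. It follows that $x\in R$ and that $x^p=\pi(x^p)=0$. Hence $1,x,\dots,x^{p-1}$ is a basis of $R$. By~\eqref{eq:biproduct} and~\eqref{eq:relations}, $R$ is a quantum line.

Now suppose that $H$ is semisimple. By~\eqref{eq:biproduct}, the bijection $R\to E$, $y\mapsto ye$, is a $K$-linear coalgebra map. By Lemma~\ref{lem:coefficients}, applying $\pi\otimes\id$ does not change $\delta_{\mathrm{ad}}(ye)$, so
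\[
  \delta_{\mathrm{ad}}(ye)=\pi(y_1)S(\pi(y_3))\otimes y_2e=\pi(y_1)\otimes y_2e=y_{-1}\otimes y_0e.
\]
The bijection therefore identifies the braidings of $R$ and $E$. By Lemma~\ref{lem:symmetric}, $c_{R,R}^2=\id$ and $R$ is cocommutative in $\YD{K}$.

Let $\mathcal E\simeq\Rep(G,u)$ be the fusion subcategory of $\YD{K}$ generated by $R$. Then $\widetilde R$ is a cocommutative Hopf superalgebra of dimension $p$, on which $G$ acts faithfully by automorphisms. By Kostant's theorem~\cite{Kos77}, such a Hopf superalgebra is the smash product of an exterior algebra and a group algebra. If the exterior factor were nontrivial, we would have $p=2$ and $(\widetilde R^+)^2=0$. Then $(R^+)^2=0$, and $R^+K$ would be a nonzero nilpotent ideal of $H$. So $\widetilde R=\k C_p$ and $u=1$, and $G\leq\operatorname{Aut}(C_p)$ is cyclic.

The fiber functors on $\Rep(G)$ are classified by $H^2(\widehat G,\k^\times)$, which vanishes for cyclic $G$. Thus the forgetful functor of $\mathcal E$ is isomorphic to $W\mapsto\widetilde W$ as a tensor functor. The resulting isomorphism $R\to\widetilde R$ preserves the multiplication, the comultiplication and the braiding, since all three are morphisms in $\mathcal E$. Hence $R$ is trivial and isomorphic to $\k C_p$.
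\end{proof}

In Theorem~\ref{thm:index}(2), the order of $g$ is divisible by $p$ and divides $\dim K$. This has the following consequences.

\begin{corollary}\label{cor:index}
Let $H$ be a finite-dimensional Hopf algebra over $\k$.
\begin{enumerate}
\item If $H$ has a semisimple Hopf subalgebra of prime index $p$ and $p^2\nmid\dim H$, then $H$ is semisimple.
\item If the group-like elements of $H$ span a Hopf subalgebra of prime index, then $H$ is semisimple or pointed.
\end{enumerate}
\end{corollary}

Andruskiewitsch~\cite[Question~6.5]{And02} asked whether every Hopf algebra of square-free dimension is semisimple. We do not settle this question, but by part (1) a counterexample of least dimension has no Hopf subalgebra of prime index, and neither does its dual.

Some hypothesis on $K$ is needed in Theorem~\ref{thm:braided}. Over suitable infinite-dimensional Hopf algebras, Gurevich's Hecke symmetries~\cite{Gur91} give braided Hopf algebras with Hilbert polynomial $1+st+t^2$ for every $s\geq2$, and hence further examples in every prime dimension $p\geq5$. Our proof does not cover finite-dimensional nonsemisimple $K$.

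\end{document}
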